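\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{mthm}{Theorem}
\newtheorem{mcor}[mthm]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\sO}{\mathscr O}
\newcommand{\bR}{\mathbf R}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fI}{\mathfrak I}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ov}{\overline}
\newcommand{\ti}{\widetilde}
\newcommand{\wh}{\widehat}
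\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}

\title[Genus two stable maps to Hermitian symmetric spaces]
{Genus Two Stable Maps to Hermitian Symmetric Spaces, Universal Diagonalization and Modular Resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct modular resolutions of the moduli of genus two stable maps to every compact Hermitian symmetric space, in every curve class and every characteristic other than two. The new spaces have smooth irreducible components and normal crossing singularities, and the derived direct images of all nef line bundles become locally diagonalizable on the whole of them. The diagonalization comes from one smooth modification of the stack of prestable genus two curves, defined over $\ZZ[1/2]$, that works for all relatively generated line bundles. We prove that no such modification exists at the prime two, or at any prime in higher genus.
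\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For a homogeneous variety $X$, the moduli stack $\ov M_{g,n}(X,\beta)$ of stable maps is smooth when $g=0$. In positive genus it usually has many irreducible components, and as the discrete data vary it exhibits every singularity type \cite{V}. In low genus one therefore looks for a resolution that has a description in terms of curves and maps, and on which the complexes used in Gromov--Witten theory take a simple form.

For $X=\PP^r$ and $g=1$, such a resolution was found by Vakil and Zinger \cite{VZ}; see also \cite{HL1,RSW}. For $X=\PP^r$ and $g=2$, Hu, Li and Niu \cite{HLN} blow up a stack of curves with divisors, in characteristic zero. They obtain a modification of $\ov M_2(\PP^r,d)$ with smooth components and normal crossing singularities. On it, $\bR\pi_*f^*\sO(k)$ is locally diagonalizable everywhere if $k=1$, and on the main component if $k>1$. To treat all components when $k>1$, they use a separate and more singular space for each $k$. Other resolutions for the same target are due to Hu and Niu \cite{HN} and, for the main component, to Battistella and Carocci \cite{BC}. The blowups of \cite{HL2,CMMP} diagonalize complexes in any genus, but do not yield smooth spaces in general.

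In this article we extend the genus two theorem from $\PP^r$ to all \textsf{compact Hermitian symmetric spaces}. These are the finite products of Grassmannians, smooth quadrics, Lagrangian Grassmannians, spinor varieties, and the varieties $E_6/P_1$ and $E_7/P_7$.

The statement involves three objects.
\begin{itemize}
\item The smooth stack $\fI$ of prestable genus two curves $C$ with a hyperelliptic involution $\iota$, together with explicit iterated blowups $\fI_c\to\fI$, $c\ge1$, along boundary strata.
\item The smooth varieties $Y_j$, one for each orbit of the group of $X$ on $X\times X$, obtained from the orbit closures by blowing up the smaller orbits in turn. Exchanging the two factors gives an involution $\sigma$ of each $Y_j$.
\item The stacks $\ov I_n(Y_j,\wh\beta)$ of stable maps $h\colon C\to Y_j$ with $h\iota=\sigma h$ and with $n$ pairs of conjugate markings.
\end{itemize}
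A \textsf{main component} of $\ov M_{2,n}(X,\beta)$ is a reduced irreducible component whose general member has a smooth domain. We write $(\pi,f)$ for the universal stable map.

\begin{mthm}\label{T1}
Let $X$ be a compact Hermitian symmetric space over an algebraically closed field of characteristic $\ne2$. For every $n\ge0$ and every $\beta$, there are a proper algebraic stack $\wh M$, which is a finite disjoint union of stacks $\ov I_n(Y_j,\wh\beta)\times_\fI\fI_c$, and a surjective forgetful morphism
\[
\wh M\lra\ov M_{2,n}(X,\beta)
\]
with the following properties.
\begin{enumerate}
\item $\wh M$ has smooth irreducible components and normal crossing singularities.
\item Each main component is the birational image of a component of $\wh M$, in which the nodal curves form a simple normal crossing divisor.
\item For every nef line bundle $A$ on $X$, the pullback of $\bR\pi_*f^*A$ is locally diagonalizable on all of $\wh M$.
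\end{enumerate}
\end{mthm}

The stack $\wh M$ has finite diagonal, and is Deligne--Mumford in characteristic zero. As in \cite{HLN}, normal crossing singularities are singularities given by monomial equations, which need not be reduced; see Definition~\ref{D:mon}.

Part (3) comes from a phenomenon that involves no target. Call a line bundle $L$ on a family of curves $\pi\colon C\to S$ \textsf{relatively generated} if $\pi^*\pi_*L\to L$ is onto. Let $\fM_g$ be the stack of prestable curves of genus $g$.

\begin{mthm}\label{T2}
Over $\ZZ[1/2]$ there is a proper, representable, locally projective morphism $\ti\fM_2\to\fM_2$ that is an isomorphism over the smooth curves, such that $\ti\fM_2$ is smooth, the singular curves form a relative simple normal crossing divisor in it, and the following holds.
\begin{itemize}
\item[$(*)$] For every scheme $S\to\ti\fM_2$ and every relatively generated line bundle $L$ on the induced family of curves, $\bR\pi_*L$ is locally diagonalizable, with diagonal entries that are boundary monomials or zero.
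\end{itemize}
\end{mthm}

For products of projective spaces, base change along this one morphism is already a resolution.

\begin{mcor}\label{C3}
Let $X$ be a product of projective spaces over $\ZZ[1/2]$. Then
\[
\ti M=\ov M_{2,n}(X,\beta)\times_{\fM_2}\ti\fM_2
\]
has smooth irreducible components and normal crossing singularities. The closure of $M_{2,n}(X,\beta)$ in $\ti M$ is smooth over $\ti\fM_2$. For every nef $A$, the pullback of $\bR\pi_*f^*A$ is locally diagonalizable on all of $\ti M$.
\end{mcor}

For $X=\PP^r$, a single space thus has the smoothness and diagonalization properties that \cite[Theorems 1 and 4, Corollary 2]{HLN} obtain on different spaces.

\begin{mcor}\label{C4}
Let $N$ be any irreducible component of $\wh M$ or $\ti M$, and let $(\pi_N,f_N)$ be the universal map over it. Then $\pi_{N*}f_N^*A$ is locally free for every nef $A$. Its rank is $A\cdot\beta-1$ if $A\cdot\beta>2$ and the general curve over $N$ is smooth.
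\end{mcor}

Both the genus and the ground ring in Theorem~\ref{T2} are optimal, even if birationality is given up.

\begin{mthm}\label{T5}
Let $g\ge2$ and let $p$ be a prime. Let $\fN\to\fM_g$ be proper and surjective over $\ZZ_{(p)}$, where $\fN$ is smooth over $\ZZ_{(p)}$ and carries a relative normal crossing divisor containing the locus of singular curves. If $(*)$ holds for $\fN$, then $g=2$ and $p\ne2$.
\end{mthm}

The proof of Theorem~\ref{T1} rests on the following observation. A map $f\colon C\to X$ is the same as an equivariant map $(f,f\iota)\colon C\to X\times X$, and the $\iota$-invariant cohomology of $C$ behaves like the cohomology of a rational curve. The logarithmic tangent bundle of $Y_j$ is generated by $\sigma$-invariant vector fields, so it contributes no obstructions. The remaining obstructions come from the line bundles of the exceptional divisors, and are given by matrices all of whose minors are monomials. On $\fI_c$ these monomials are ordered by divisibility.

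Several ingredients have a history. Graber \cite{Gr} studied hyperelliptic plane curves as rational curves in $\mathrm{Hilb}^2\,\PP^2$. Battistella and Carocci \cite{BC} introduced admissible double covers into the resolution problem, in order to turn conjugate and Weierstrass conditions into boundary conditions. Ordering monomials by a toroidal modification is the alignment idea of \cite{RSW}. The fibers of $Y_j\to X$ are blowups of the kind studied in \cite{K,D,FW}, and the good deformation theory of rational logarithmic curves in wonderful varieties is used in \cite{CZ}.

We also note what is not proved. Homogeneous spaces that are not Hermitian symmetric remain open. In Theorem~\ref{T1}, components that are not main are only dominated by components of $\wh M$, and we do not diagonalize direct images of bundles of higher rank, such as $f^*TX$. The first step in the construction of $\ti\fM_2$ is given by a moduli problem, not by a list of smooth centers.

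In \S\ref{S2} we set up the stack $\fI$ and compute the basic determinant. The blowups are described in \S\ref{S3}. Theorem~\ref{T2} is proved in \S\ref{S4}, Theorem~\ref{T1} and the corollaries in \S\ref{S5}, and Theorem~\ref{T5} in \S\ref{S6}. Outside \S\ref{S6}, the ground ring is $\ZZ[1/2]$ or an algebraically closed field of characteristic $\neq2$. Smoothness and normal crossings are relative to the ground ring.

\section{Curves with involution and their local parameters}\label{S2}

\subsection{Basic setup}
Let $\fB$ be a smooth stack with a normal crossing divisor, called its boundary. The complement is the interior. A \textsf{chart} is a smooth morphism $V\to\fB$ from an affine scheme; we replace charts by \'etale neighborhoods of a chosen point without comment. A \textsf{monomial} is a unit times a product of powers of local equations of the boundary branches. Any function on a chart without zeros in the interior is a monomial.

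Following \cite{HL2}, a perfect complex is \textsf{locally diagonalizable} if it is locally represented by a map of free modules of the form $\mathrm{diag}(\epsilon_1,\dots,\epsilon_k)\oplus0$ with $\epsilon_i\mid\epsilon_{i+1}$. Here we use the \'etale topology on schemes and the smooth topology on stacks.

\begin{defi}\label{D:mon}
A morphism $Z\to\fB$ is of \textsf{monomial type} if, locally in the smooth topology, $Z$ is smooth over a scheme
\begin{equation}\label{e:model}
\{\xi_1y_1=\dots=\xi_Ny_N=0\}\subset V\times\A^N,
\end{equation}
where $V$ is a chart of $\fB$ and the $\xi_i$ are monomials.
\end{defi}

This is the form of normal crossing singularity that we establish. It is preserved by fiber products over $\fB$.

\begin{lemm}\label{L:mon}
Let $Z\to\fB$ be of monomial type, and suppose that the boundary of $\fB$ has simple normal crossings. Then the reduced irreducible components of $Z$ are smooth. The closure of the part of $Z$ over the interior is smooth over $\fB$.
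\end{lemm}

\begin{proof}
Let $t_e$ be the boundary parameters. Each local branch of \eqref{e:model} is defined, for some set $I$, by the $t_e$ with $e\in I$ and by those $y_i$ for which $\xi_i$ is divisible by none of these $t_e$. So it is smooth, and it is determined by the set of boundary divisors containing it. Two branches of the same component of $Z$ lie in the same boundary divisors, hence coincide. The closure in the last statement is $\{y_1=\dots=y_N=0\}$.
\end{proof}

\subsection{Equivariant stable maps}
Let $\fI$ be the algebraic stack of pairs $(C,\iota)$, where $C$ is a prestable curve of genus two and $\iota$ is an involution such that, on each geometric fiber,
\begin{equation}\label{e:inv}
\iota\ \text{has finitely many fixed points}\qquad\text{and}\qquad H^1(C,\sO_C)^\iota=0.
\end{equation}

\begin{lemm}\label{L:I}
The stack $\fI$ is smooth. The singular curves form a normal crossing divisor with one branch for each $\iota$-orbit of nodes. The interior is the stack of smooth genus two curves.
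\end{lemm}

\begin{proof}
Taking $\iota$-invariants is exact. Hence, as for curves without involution, the deformation functor of $(C,\iota)$ is smooth over the functor of equivariant deformations of the nodes. Two exchanged nodes contribute one parameter. At a fixed node, $\iota$ is $(z,w)\mapsto(w,z)$ or $(z,w)\mapsto(-z,-w)$, since no branch is fixed pointwise. Both preserve $zw=t$, so the node contributes one parameter. On a smooth curve, \eqref{e:inv} characterizes the hyperelliptic involution, which exists uniquely in families.
\end{proof}

Let $Y$ be projective over a Noetherian base, with an involution $\sigma$. The stack $\ov I_n(Y,\wh\beta)$ parameterizes pairs $(C,\iota)\in\fI$ with distinct smooth points $x_1,\iota x_1,\dots,x_n,\iota x_n$ and an equivariant map $h\colon C\to Y$ of class $\wh\beta$ that is stable as a $2n$-pointed map.

\begin{lemm}\label{L:proper}
The stack $\ov I_n(Y,\wh\beta)$ is finite over $\ov M_{2,2n}(Y,\wh\beta)$. In particular it is proper.
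\end{lemm}

\begin{proof}
The stack of stable maps is proper, with finite diagonal and projective coarse space, over any Noetherian base \cite{AO}. So the stack of stable maps with an involution of the domain that exchanges the markings in pairs and satisfies $h\iota=\sigma h$ is finite over it. In this stack the conditions \eqref{e:inv} are open and closed. For the first condition, note that the fixed locus in the smooth part of the curve is smooth over the base. For the second, $(R^1\pi_*\sO)^\iota$ is locally free and commutes with base change.
\end{proof}

\subsection{The determinant of the canonical pencil}
Let $\pi\colon C\to V$ be the family over a chart of $\fI$, and let $C^\circ\subset C$ be the complement of the nodes and the fixed points. For a basis $\omega_1,\omega_2$ of $\EE=\pi_*\omega_{C/V}$, put
\[
m(p,q)=\omega_1(p)\,\omega_2(q)-\omega_2(p)\,\omega_1(q).
\]
This is a section of a line bundle on $C^\circ\times_VC^\circ$, independent of the basis up to a unit. Let $\delta$ be a local equation of the disjoint union of the diagonal and the graph of $\iota$. Fix a geometric point of $V$. We denote the irreducible components of its fiber by $C_v$, and put $C_v^\circ=C_v\cap C^\circ$.

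\begin{lemm}\label{L:det}
For all $v,w$ there is a monomial $\mu_{vw}$, with exponents at most $4$, such that $m=\mu_{vw}\,\delta$ up to a unit near $C_v^\circ\times C_w^\circ$.
\end{lemm}

\begin{proof}
Over the interior, the canonical map is the quotient by $\iota$, so $m/\delta$ has no zeros there. The scheme $C^\circ\times_VC^\circ$ is smooth over $V$ and $C_v^\circ\times C_w^\circ$ is connected. Hence $m/\delta$ is a unit times a single monomial near this set.

The exponents can be computed at general points of the boundary, where there is one orbit of nodes. If $C/\iota$ is smooth there, then $C$ is an irreducible curve $y^2=F(x)$ and the exponent is $0$. Otherwise a transversal family is given by
\[
y^2=\prod_{i\le k}(x-\tau b_i)\prod_{k<i\le6}(x-b_i),\qquad 0\le k\le3.
\]
The two components of $C/\iota$ have coordinates $x$ and $x/\tau$. In terms of the boundary parameter $t$, we have $\tau=t$ for even $k$ and $\tau=t^2$ for odd $k$. A basis of $\EE$ is $t^\theta dx/y$, $x\,dx/y$, where $\theta=1$ if $k=3$ and $\theta=0$ otherwise. Thus
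\[
m=t^\theta(x_q-x_p)\,\frac{dx_p}{y_p}\,\frac{dx_q}{y_q}.
\]
Over the second component, $dx/y$ has the order of $\tau^{1-k/2}$. According as none, one, or both of $p,q$ lie over that component, the order of $m$ is therefore $(0,1,3)$ for $k=0$, $(0,1,4)$ for $k=1$, $(0,0,1)$ for $k=2$, and $(1,0,1)$ for $k=3$.
\end{proof}

\section{Modular blowups of the stacks of curves and of $X\times X$}\label{S3}

\subsection{Adding the involution}
A morphism $\kappa\colon C\to\ov C$ of prestable curves is a \textsf{contraction} if $\bR\kappa_*\sO_C=\sO_{\ov C}$. This condition is open in families and stable under base change. Let $\fH$ be the stack of data $(C,\iota,\kappa\colon C\to\ov C)$, where $(C,\iota)\in\fI$, $\kappa$ is a contraction, and the map $(\kappa,\kappa\iota)\colon C\to\ov C\times\ov C$ is stable.

\begin{lemm}\label{L:H}
The morphism $\fH\to\fI$ is \'etale. The morphism $\fH\to\fM_2$ given by $\ov C$ is proper, representable, locally projective, and an isomorphism over the smooth curves.
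\end{lemm}

\begin{proof}
A contraction extends uniquely to any infinitesimal deformation of its source: the structure sheaf of the deformed target is $\kappa_*\sO$, which is flat because $R^1\kappa_*\sO=0$. So $\fH\to\fI$ is \'etale, and the locus where $C$ is smooth is dense in $\fH$.

Let $\ov C\to V$ be a projective family over a chart of $\fM_2$. Then $\fH_V$ is open in the proper stack of equivariant stable maps to $\ov C\times_V\ov C$ of the appropriate degree. To see that it is closed, it suffices by density to consider a family over a discrete valuation ring whose generic fiber is an isomorphism of smooth curves. Then $\kappa$ is a birational morphism of normal surfaces, and the target has rational singularities. So $\kappa$ is a contraction.

An automorphism of the stable map $(\kappa,\kappa\iota)$ is the identity on each component not contracted by it. A connected component of the union of the remaining components lies in a fiber of $\kappa$. With its attaching points, it is therefore a stable pointed curve of genus zero, and has trivial automorphism group scheme. Thus $\fH_V$ is an algebraic space. It is finite over the coarse space of stable maps, hence projective over $V$.

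If $\ov C$ is smooth, then $C$ is $\ov C$ with rational tails attached. Both $\kappa$ and $\kappa\iota$ contract the tails, so there are none by stability.
\end{proof}

\subsection{Ordering the monomials}
The following construction uses the standard principalization of monomial ideals by centers of codimension two; compare \cite{Go}. A sequence of blowups is \textsf{locally finite} if only finitely many of them are nontrivial over each quasi-compact open substack.

\begin{lemm}\label{L:order}
For each $c\ge1$ there is a locally finite sequence of blowups $\fI_c\to\fI$, along smooth unions of boundary strata, with the following properties. The boundary of $\fI_c$ has simple normal crossings. Given two monomials on a chart of $\fI$ with exponents at most $c$, locally on $\fI_c$ one of them divides the other.
\end{lemm}

\begin{proof}
First blow up the proper transforms of the closed strata of codimension $k$, in decreasing order of $k$. This is the barycentric subdivision. The new boundary is a union of smooth divisors $E_1,E_2,\dots$, one for each $k$. The ratio of two monomials as in the statement has order in $[-ck,ck]$ along $E_k$. It thus suffices to make each finite sum $\sum a_kE_k$ with $|a_k|\le ck$ locally effective or anti-effective.

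Fix one such sum. Consider the pairs of intersecting smooth divisors $D,D'$ in its pullback whose coefficients have opposite signs, with absolute values $a\ge b$. Choose a pair with $(a,b)$ lexicographically maximal, and blow up $D\cap D'$. This separates $D$ from $D'$. If $a=b$, the exceptional divisor has coefficient zero. If $a>b$, its coefficient has the sign of $D$ and absolute value $a-b$, and every divisor of the opposite sign meeting it has absolute value at most $b$. So all new pairs have smaller invariant, and the process stops.

Treat the sums in increasing order of the largest $k$ with $a_k\neq0$. Over an open substack meeting only $E_1,\dots,E_N$, the sums with larger $k$ restrict to sums already treated. Hence the sequence is locally finite.
\end{proof}

We define
\[
\ti\fM_2=\fH\times_\fI\fI_4 .
\]
By Lemmas~\ref{L:H} and~\ref{L:order}, it has all the properties in Theorem~\ref{T2} except possibly $(*)$. On $\fI_c$ with $c\ge4$, the monomials $\mu_{vw}$ are locally totally ordered by divisibility.

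\subsection{The blowups of $X\times X$}\label{S3.3}
Here the ground ring is a field. Suppose first that $X=G/P$, where $G$ is simple and $P$ is the reduced maximal parabolic subgroup attached to a simple root with coefficient one in the highest root. These are the irreducible Hermitian symmetric spaces. Let $H$ be a Levi subgroup of $P$. The big cell centered at the base point is a linear representation $\fn$ of $H$. We choose the positive roots so that $\fn$ is spanned by positive root vectors $e_\alpha$.

Put $\fn^{(0)}=\fn$. Let $\gamma_j$ be the highest root of $\fn^{(j-1)}$, and let $\fn^{(j)}\subset\fn^{(j-1)}$ be spanned by the root vectors whose roots are orthogonal to $\gamma_j$. Stop when $\fn^{(\ell)}=0$. The roots orthogonal to a highest root form a standard Levi subsystem. Hence each nonzero $\fn^{(j)}$ is again the big cell of an irreducible Hermitian symmetric space, with a Levi subgroup $H^{(j)}\subset H$ fixing $e_{\gamma_1},\dots,e_{\gamma_j}$.

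We use the following theorem of Richardson, R\"ohrle and Steinberg \cite{RRS}. \emph{The vectors $e_{\gamma_1}+\dots+e_{\gamma_j}$, $0\le j\le\ell$, form a system of representatives both for the $H$-orbits in $\fn$ and for the $P$-orbits in $X$.} We call $j$ the \textsf{rank} of the orbit. The $G$-orbits in $X\times X=G\times^PX$ thus form a chain $O_0,\dots,O_\ell$, from the diagonal to the open orbit. Their dimensions are distinct, so each is preserved by $\sigma$. For a Grassmannian, $O_j$ consists of the pairs of subspaces whose intersection has codimension $j$ in each.

Blow up $O_0$, then the proper transform of $\ov O_1$, and so on. Let $Y_j$ be the proper transform of $\ov O_j$ after the first $j$ blowups. Its boundary $\partial Y_j$ is cut out by the $j$ exceptional divisors; a center that is already a divisor counts as an exceptional divisor. The actions of $G$ and $\sigma$ lift to $Y_j$ and commute.

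\begin{prop}\label{P:Y}
Each $Y_j$ is smooth and projective, $\partial Y_j$ has simple normal crossings, and $Y_j\setminus\partial Y_j=O_j$. The action map $\fg\otimes\sO\to T_{Y_j}(-\log\partial Y_j)$ is surjective, where $\fg$ is the Lie algebra of $G$.
\end{prop}

\begin{proof}
The $P$-translates of $\fn$ cover $X$. So it suffices to prove the corresponding statements for the action of $H$ on $\fn$.

Pairing with $\gamma_1^\vee$ grades $\fn$ in degrees $2,1,0$. The pieces are the line spanned by $e_{\gamma_1}$, a subspace $\fn_1$, and $\fn^{(1)}$. Let $U_1\subset H$ be the abelian unipotent group whose roots satisfy $\langle\alpha,\gamma_1^\vee\rangle=-1$. For these roots $[e_\alpha,e_{\gamma_1}]=\pm e_{\alpha+\gamma_1}$, and these vectors form a basis of $\fn_1$. Moreover $U_1$ fixes $\fn^{(1)}$. Therefore $(u,\nu)\mapsto u(e_{\gamma_1}+\nu)$ is an isomorphism from $U_1\times\fn^{(1)}$ to the affine hyperplane $e_{\gamma_1}+\fn_1+\fn^{(1)}$. It follows that
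\[
U_1\times\A^1\times\fn^{(1)}\lra\fn,\qquad(u,z,\nu)\longmapsto u\cdot z(e_{\gamma_1}+\nu),
\]
is a standard chart of the blowup of the origin. Its $H$-translates cover the blowup, by the list of orbit representatives.

Repeat this with $\fn^{(1)},\fn^{(2)},\dots$. By induction, the $j$-th blowup is covered by the $H$-translates of a chart $U_1\times\dots\times U_j\times\A^j\times\fn^{(j)}$, which maps to $\fn$ by
\[
(u,z,\nu)\longmapsto u_1\cdots u_j\cdot\big(z_1e_{\gamma_1}+z_1z_2e_{\gamma_2}+\dots+z_1\cdots z_j(e_{\gamma_j}+\nu)\big).
\]
Indeed, the exceptional divisors are $\{z_i=0\}$, and away from them the displayed vector has rank $j$ plus the rank of $\nu$. So the next center is $\{\nu=0\}$, and the induction continues.

This center is smooth and transverse to the divisors. The subgroup $U_1\cdots U_j$ acts on it by translations in the variables $u$. Since $\langle\gamma_i,\gamma_k^\vee\rangle=2\delta_{ik}$ and $2$ is invertible, the coroots $\gamma_k^\vee$ supply all the fields $z_i\partial/\partial z_i$ modulo these translations.
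\end{proof}

For a product of irreducible spaces, $j$ is a multi-index, and $G$, $O_j$, $Y_j$ are the corresponding products. Proposition~\ref{P:Y} remains true. The morphism $Y_\ell\to X\times X$ attached to the open orbit is still a composite of blowups along smooth $\sigma$-stable centers.

\section{Local diagonalizability of the structural homomorphisms}\label{S4}

\subsection{An adapted basis of differentials}\label{S4.1}
Let $c\ge4$, let $S\to\fI_c$ be a morphism from a scheme, and let $L$ be relatively generated on the induced curve. We work \'etale locally near a geometric point of $S$, so we may assume that $S$ maps to a chart $V$ of $\fI_c$.

A general section $s_0$ of $L$ vanishes on a relative Cartier divisor $D\subset C_S^\circ$, finite over $S$. A second general section $s_1$ does not vanish on $D$. We do not require $D$ to be \'etale over $S$. By the sequence $0\to\sO\to L\to L|_D\to0$, the complex $\bR\pi_*L$ is the direct sum of $\sO_S$ and the \textsf{structural homomorphism}
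\[
\varphi\colon\pi_*(L|_D)\lra\EE^\vee,\qquad \varphi(s)(\omega)=\Res_D(\omega s/s_0).
\]
Its dual is the restriction $\EE\to\pi_*(\omega_{C/S}|_D)$. If $D$ is empty there is nothing to diagonalize, so assume it is not.

Let $W$ index the components of the central fiber that meet $D$. Choose general sections $a_1,a_2$ of $C^\circ\to V$ such that $m(a_1,a_2)$ is a unit. They exist because the differentials are linearly independent on the reduced central fiber. The forms $m(a_i,\cdot)$ are a basis of $\EE$. By Lemma~\ref{L:det}, near each $C_w^\circ$ each of them is a monomial times a form vanishing only along $a_i$ and $\iota a_i$. Among these monomials, for $w\in W$ and $i=1,2$, let $\zeta_1$ divide all the others. Say it occurs for $i=1$ and $w=v$. Then every element of $\EE$ is divisible by $\zeta_1$ near $C_w^\circ$, for all $w\in W$.

Choose a general section $q$ through $C_v^\circ$, and set
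\[
\omega_1=m(a_1,\cdot),\qquad\omega_2=m(q,\cdot)/\zeta_1 .
\]
Since $\omega_1(q)/\zeta_1$ is a unit, this is again a basis of $\EE$. Among the monomials $\mu_{vw}/\zeta_1$ with $w\in W$, let $\zeta_2$ divide all the others. By the last sentence of the previous paragraph, $\zeta_1\mid\zeta_2$. The forms
\[
\eta_1=\omega_1/\zeta_1,\qquad\eta_2=\omega_2/\zeta_2
\]
are regular near $\bigcup_{w\in W}C_w^\circ$. All divisions have been made over the smooth scheme $V$, so the results can be pulled back to $S$, where the $\zeta_i$ may be zero divisors. By Lemma~\ref{L:det} we have the following.
\begin{enumerate}
\item[(a)] The form $\eta_1$ does not vanish at any point of $D\cap C_v$.
\item[(b)] Let $w\in W$. If $\mu_{vw}/\zeta_1\zeta_2$ is a unit, then $\eta_2$ does not vanish at any point of $D\cap C_w$. Otherwise it vanishes identically on $C_w^\circ$. The first case occurs for some $w$.
\item[(c)] For $w,w'\in W$, the quotient $\mu'_{ww'}=\mu_{ww'}/\zeta_1\zeta_2$ is a monomial. The determinant $m'$ of $\eta_1,\eta_2$ equals $\mu'_{ww'}\delta$ up to a unit near $C_w^\circ\times C_{w'}^\circ$.
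\end{enumerate}

\subsection{Relatively generated line bundles}

\begin{prop}\label{P:diag}
The homomorphism $\varphi$ is locally diagonalizable, with entries that are monomials or zero.
\end{prop}

\begin{proof}
We may assume that $S$ is strictly henselian. The matrix of $\varphi$ has rows $\zeta_1\eta_1|_D$ and $\zeta_2\eta_2|_D$. By (a), we can take $\eta_1|_D$ as the first vector of a basis of $\pi_*(\omega_{C/S}|_D)$. Since $\zeta_1\mid\zeta_2$, a row operation gives
\[
\begin{bmatrix}\zeta_1&0&\cdots&0\\0&\zeta_2b_2&\cdots&\zeta_2b_d\end{bmatrix}.
\]
Here $J=(b_2,\dots,b_d)$ is the ideal generated by the coefficients of $m'|_{D\times_SD}$ in an $\sO_S$-basis. It suffices to show that $\zeta_2J$ is zero or is generated by one of the monomials $\zeta_2\mu'_{ww'}$. Since $S$ is local, some entry of the second row is then a unit multiple of that monomial, and column operations finish the proof.

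Write $D=\bigsqcup D_i$, where $D_i$ is local and meets the central fiber at $p_i\in C_{w_i}$. Let $J_{ik}$ be the coefficient ideal of $m'$ on $D_i\times_SD_k$, so that $J=\sum J_{ik}$. Call $(i,k)$ \textsf{exceptional} if $D_i$ and $D_k$ both have degree one and $p_k\in\{p_i,\iota p_i\}$. For any other pair, $\delta$ is not identically zero on the central fiber of $D_i\times_SD_k$. By (c), we then have $J_{ik}=(\mu'_{w_iw_k})$.

An exceptional pair with $k=i$ has $J_{ii}=0$. Suppose that $(i,k)$ is exceptional with $p_k=\iota p_i$. Consider the functional
\[
\lambda\colon\pi_*(\omega_{C/S}|_D)\lra\sO_S,\qquad\lambda(\eta)=\Res_D(\eta s_1/s_0).
\]
It kills $\omega_1$ and $\omega_2$, because $s_1$ is a global section. Hence $\zeta_2\lambda(\eta_1)=\zeta_2\lambda(\eta_2)=0$. On the summand belonging to $D_k$ it is an isomorphism, because $s_1(p_k)\neq0$. Apply $\lambda$ in the second variable to $\zeta_2m'|_{D_i\times_SD}$. The result is zero, so
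\[
\zeta_2J_{ik}\subset\sum_{l\ne i,k}\zeta_2J_{il}.
\]
None of the pairs on the right is exceptional. Thus $\zeta_2J$ is generated by a subset of the monomials $\zeta_2\mu'_{ww'}$, and these are totally ordered.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Only $(*)$ remains. If $L$ is relatively generated on $\ov C_S$, then so is $\kappa^*L$ on $C_S$. The two have the same derived direct image, since $\kappa$ is a contraction. Apply Proposition~\ref{P:diag}.
\end{proof}

\subsection{Invariant sections of arbitrary line bundles}
The exceptional divisors of $Y_j$ may have negative degree on components of a curve. For them we need a statement without positivity, but only for invariant sections. Let $\fS\to\fI$ be the stack of $\iota$-linearized line bundles on $C$ with an invariant section.

\begin{prop}\label{P:inv}
Let $\fS'\subset\fS$ be open and quasi-compact. For all large $c$, the morphism $\fS'\times_\fI\fI_c\to\fI_c$ is of monomial type.
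\end{prop}

\begin{proof}
The stack of linearized line bundles is smooth over $\fI$, as the obstructions lie in $H^2(C,\sO)^\iota=0$. Finitely many of its charts cover the image of $\fS'$. Let $V$ be one of them, with line bundle $L$; it is also a chart of $\fI$.

By a \emph{pair} we mean a divisor $a+\iota a$, with $a$ a section of $C^\circ\to V$. Choose a sum $A$ of disjoint pairs with $R^1\pi_*L(A)=0$. Then choose a sum $B$ of further disjoint pairs such that restriction to $B$ is an isomorphism on the invariant sections of $L(A)$. This is possible because the fibers are reduced. Identify $A$ and $B$ with their sets of pairs. Restriction to $A$ becomes a matrix
\[
\psi\colon\sO_V^B\cong(\pi_*L(A))^\iota\lra\sO_V^A .
\]
The scheme of invariant sections of $L$ is $\{\psi y=0\}\subset V\times\A^B$.

Take $A'\subset A$ and $B'\subset B$ of the same size. At a point of $V$, the kernel of the corresponding square submatrix is $H^0(L')^\iota$, where $L'=L(A-A'-B+B')$. The invariant Euler characteristic of $L'$ is that of $L(A-B)$, which is zero. If the fiber is smooth, the invariant part of the direct image of $L'$ on $C/\iota=\PP^1$ is a line bundle of Euler characteristic zero. It is therefore $\sO(-1)$, and $H^0(L')^\iota=0$.

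So no minor of $\psi$ vanishes in the interior, and every minor is a monomial. Let $c$ bound their exponents. On $\fI_c$, one entry locally divides all the others; use it to clear its row and column. The minors of the remaining block are minors of $\psi$ divided by this entry, so those of each size are again totally ordered monomials. Continuing, we make $\psi$ diagonal with monomial entries, and $\psi y=0$ takes the form \eqref{e:model}.
\end{proof}

\section{Resolutions of $\ov M_{2,n}(X,\beta)$}\label{S5}

\subsection{Products of projective spaces}

\begin{proof}[Proof of Corollary~\ref{C3}]
Nef line bundles on $X$ are globally generated, so the last assertion follows from Theorem~\ref{T2}. By Lemma~\ref{L:mon}, it remains to show that $\ti M\to\ti\fM_2$ is of monomial type.

Let $V$ be a chart of $\ti\fM_2$. Adding markings is a smooth operation, stability is open, and maps to a product form a fiber product. Also $\Hom_V(\ov C,\PP^r)$ is open in $\Hom_V(C,\PP^r)$, since $\kappa$ is a contraction. So it suffices to treat $\Hom_V(C,\PP^r)$ near a given map. Near a constant map this scheme is smooth over $V$, and we assume that the degree $d$ is positive.

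Choose general coordinates $s_0,\dots,s_r$, and use the notation of \S\ref{S4.1}. Nearby maps correspond to a divisor $D\subset C^\circ$ of degree $d$ and $r$ sections of $\sO(D)$. The divisors form a scheme smooth over $V$. Up to an additive constant, a section of $\sO(D)$ is a principal part $\phi\in H^0(\sO(D)|_D)$ with $\varphi(\phi)=0$.

We first impose this equation on the principal part $\phi$ of $s_1/s_0$. Let $R$ be the smooth $V$-scheme of all pairs $(D,\phi)$. The equations are
\begin{equation}\label{e:first}
\zeta_1y_1=\zeta_2y_2=0,\qquad\text{where }y_a=\Res_D(\eta_a\phi).
\end{equation}
We claim that $(y_1,y_2)\colon R\to V\times\A^2$ is smooth at the given point. Near a point of $D$, write $\phi=F/Q$, where $Q$ is the monic polynomial defining $D$. Here $F$ is a unit, because $s_1$ does not vanish on $D$. The first order variations $(Q\dot F-F\dot Q)/Q^2$ therefore give all principal parts with poles bounded by $2D$. So the claim amounts to the linear independence of $\eta_1,\eta_2$ on the subscheme $2D$ of the central fiber.

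If $\eta_2$ vanishes on $C_v^\circ$, the two forms are already independent on $D$, by (a) and (b). Otherwise $\mu'_{vv}$ is a unit. For $p\in D\cap C_v$, property (c) shows that $m'$ is nonzero on $2p\times2p$, which again gives independence. The claim follows, and the scheme $R_1\subset R$ defined by \eqref{e:first} is of monomial type near the given point.

Over $R_1$, the bundle $\sO(D)$ is relatively generated near this point, by $1$ and a lift of $\phi$. Proposition~\ref{P:diag} diagonalizes $\varphi$ over $R_1$, with entries $\epsilon_a$ that are monomials or zero. Each of the remaining $r-1$ sections thus contributes new free variables $y'_a$, subject only to $\epsilon_ay'_a=0$. This gives the form \eqref{e:model}.
\end{proof}

\subsection{The singularities of the equivariant moduli}
Let $X$ be as in Theorem~\ref{T1}. Let $\wh\beta$ be a curve class on $Y_j$ whose image under the first projection $Y_j\to X$ is $\beta$. Composing with this projection, forgetting the points $\iota x_i$, and stabilizing gives a proper morphism
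\begin{equation}\label{e:forget}
\ov I_n(Y_j,\wh\beta)\lra\ov M_{2,n}(X,\beta).
\end{equation}

\begin{prop}\label{P:nc}
For all large $c$, the morphism $\ov I_n(Y_j,\wh\beta)\times_\fI\fI_c\to\fI_c$ is of monomial type.
\end{prop}

\begin{proof}
Put $Y=Y_j$, and let $E_1,\dots,E_k$ be its smooth $\sigma$-stable boundary divisors. Each $\sO(E_i)$ has a $\sigma$-linearization for which the canonical section is invariant. Pulling these back defines a morphism
\begin{equation}\label{e:smooth}
\ov I_n(Y,\wh\beta)\lra\fS\times_\fI\dots\times_\fI\fS
\end{equation}
to the $k$-fold fiber product, which is $\fI$ if $k=0$. Its source is quasi-compact. By Proposition~\ref{P:inv}, it suffices to show that \eqref{e:smooth} is smooth.

The divisors define a smooth morphism $Y\to[\A^k/\mathbb G_m^k]$ with relative tangent bundle $T=T_Y(-\log\partial Y)$. Suppose that $(C,\iota)$ and the $k$ linearized bundles with sections have been lifted over a small extension of Artin rings. The markings can be lifted freely. The compatible local lifts of $h$ form an $\iota$-equivariant torsor under $h^*T$ on the central fiber, with class in $H^1(C,h^*T)^\iota$.

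By Proposition~\ref{P:Y}, there is a surjection $\fg\otimes\sO_C\to h^*T$. It is equivariant for the trivial action on $\fg$, because $G$ commutes with $\sigma$. Since $C$ is a curve, $H^1(C,h^*T)^\iota$ is a quotient of
\[
\fg\otimes H^1(C,\sO_C)^\iota=0 .
\]
So the torsor has a section. Averaging it with its image under $\iota$ gives an equivariant lift of $h$.
\end{proof}

\subsection{Comparison with the Kontsevich space}

\begin{lemm}\label{L:bir}
Let $Z$ be a main component of $\ov M_{2,n}(X,\beta)$. For some $j$ and $\wh\beta$, an irreducible component of $\ov I_n(Y_j,\wh\beta)$ with smooth general domain maps birationally onto $Z$.
\end{lemm}

\begin{proof}
For the generic map $f$ of $Z$, the points $x_i,\iota x_i$ are distinct, and $(f,f\iota)$ sends the generic point of the curve into some orbit $O_j$. The curve is smooth, and $Y_j\to\ov O_j$ is proper and an isomorphism over $O_j$. So $(f,f\iota)$ lifts uniquely to $Y_j$, and the lift is equivariant. Spreading out gives a section of \eqref{e:forget} over a dense open $Z^\circ\subset Z$, for some $\wh\beta$.

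Let $U\subset\ov I_n(Y_j,\wh\beta)$ be the open substack of maps with smooth domain that meet $O_j$. In a family of such maps, the preimage of $O_j$ is schematically dense in the curve. Hence $h$ is determined by its first projection, and \eqref{e:forget} is a monomorphism on $U$. Let $N$ be a reduced irreducible component containing the image of the section. Its image is irreducible and contains $Z^\circ$, so it is $Z$. The morphism $N\cap U\to Z$ is a monomorphism with a section over $Z^\circ$, hence an isomorphism over $Z^\circ$.
\end{proof}

\begin{lemm}\label{L:surj}
Every geometric point of $\ov M_{2,n}(X,\beta)$ is in the image of $\ov I_n(Y_\ell,\wh\beta)$ for some $\wh\beta$.
\end{lemm}

\begin{proof}
Let $(\ov C,x_i,f)$ be the point. Choose a general one-parameter smoothing of the pointed curve alone. Take the limit of the graph of the hyperelliptic involution as an equivariant stable map, with markings $x_i,\iota x_i$. As in Lemma~\ref{L:H}, this gives a marked pair $(C,\iota)\in\fI$ with a contraction $\kappa\colon C\to\ov C$. We obtain an equivariant map $(f\kappa,f\kappa\iota)\colon C\to X\times X$.

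We show that an equivariant map $h\colon C\to Y$ lifts through the blowup $Y'\to Y$ of a smooth $\sigma$-stable center, after rational curves are inserted at nodes. First lift the normalization of $C$. A component not mapping into the center lifts uniquely. For two exchanged components mapping into the center, lift one and apply $\sigma$. Suppose that an $\iota$-stable component maps into the center. The action on its function field is nontrivial, so by Galois descent the pullback of the normal bundle has a nonzero invariant rational section. This gives an equivariant lift.

At a node, the two branches now map to points $y,y'$ of one fiber of $Y'\to Y$. If $y=y'$, glue them. Otherwise insert the line through $y$ and $y'$ in this projective space. These choices are equivariant. At a fixed node it may happen that $\sigma$ fixes the line pointwise. In that case insert instead its double cover branched at $y,y'$, with the covering involution. The new curve satisfies \eqref{e:inv}.

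Apply this to each blowup in $Y_\ell\to X\times X$, and stabilize. The image of the result under \eqref{e:forget} is the given stable map.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
For each main component of $\ov M_{2,n}(X,\beta)$, take the pair $(j,\wh\beta)$ given by Lemma~\ref{L:bir}. For each other component, take the pair given by Lemma~\ref{L:surj} at its geometric generic point. Choose $c\ge4$ so large that Proposition~\ref{P:nc} applies to these finitely many pairs. Let $\wh M$ be the disjoint union of the corresponding stacks $\ov I_n(Y_j,\wh\beta)\times_\fI\fI_c$.

This stack is proper. Its image is closed and contains all generic points, so the forgetful morphism is surjective. Part (1) follows from Proposition~\ref{P:nc} and Lemma~\ref{L:mon}. Part (2) follows from Lemmas~\ref{L:bir} and~\ref{L:mon}, since $\fI_c\to\fI$ is an isomorphism over the interior. For (3), a nef line bundle on $X$ is globally generated, and stabilization does not change $\bR\pi_*f^*A$. So Proposition~\ref{P:diag} applies.
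\end{proof}

\begin{proof}[Proof of Corollary~\ref{C4}]
The component $N$ is smooth. On a connected chart of it, each diagonal entry is either zero or a nonzerodivisor, so the kernel of the diagonal matrix is free. The rank is given by Riemann--Roch on a smooth fiber.
\end{proof}

\begin{rema}
Suppose that $O_j$ is the open orbit in Lemma~\ref{L:bir}. Then $\fg$ generically generates the direct image of $f^*TX$ on $C/\iota=\PP^1$, so $H^1(C,f^*TX)=0$. In this case $Z$ has the expected dimension.
\end{rema}

\section{Higher genus and the prime two}\label{S6}

We prove Theorem~\ref{T5}. Let $\fN$ be as in its statement, and assume $(*)$.

\subsection{Lifting orders of vanishing}
Let $V$ be a chart of $\fM_g$ over $\ZZ_{(p)}$, and let $D$ be a sum of disjoint sections in the smooth locus. The sheaves $R^1\pi_*\sO(kD)$ are successive quotients of one another, so they stabilize as $k$ grows. For large $k$, the map $\pi_*\sO(kD)\to\pi_*(\sO(kD)|_D)$ is then onto, and $\sO(kD)$ is relatively generated. Fix such a $k\ge2g$. Let $J_D$ be the zeroth Fitting ideal of $R^1\pi_*\sO(kD)$. It is the ideal of maximal minors of $\EE\to\pi_*(\omega|_{kD})$.

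\begin{lemm}\label{L:arc}
Let $\alpha\colon\Spec\ov\FF_p[[u]]\to V$ be an arc. Consider finitely many ideals $J$, each of the form $J_D$ or generated by a node parameter. Let $\Lambda$ be the ring of Witt vectors of $\ov\FF_p$. There are $e\ge1$ and a morphism $\Spec\Lambda[[u]]\to V$, with the same closed point as $\alpha$, along which each $J$ becomes $(u^{e\ord_\alpha J})$. Here $u^\infty=0$.
\end{lemm}

\begin{proof}
After a finite extension, of ramification index $e$, the arc lifts to a chart of $V\times_{\fM_g}\fN$. There each $J$ is zero or is generated by a monomial. Write the completed strict local ring at the center of the lift as $\Lambda[[t_1,\dots,t_N]]$, with the boundary parameters among the $t_i$. If $t_i$ has order $n_i$ along the lift, send $t_i$ to $u^{n_i}$.
\end{proof}

We use the following local description. Suppose that a smooth rational tail is attached at a node with parameter $u^e$. After contracting the tail, a suitable local coordinate $z$ at the attaching point is related to a coordinate $s$ on the tail by $z=u^es$. A differential $F(z)\,dz$ becomes $u^eF(u^es)\,ds$.

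\subsection{Genus at least three}
In $\PP^2$ over $\ov\FF_p$, take the lines $\ell_0=\{y=0\}$ and $\ell_1=\{y=1\}$, and the points $a_i=(i,0)$ and $b_i=(i,1)$ for $i\in\FF_p$. Let $o,q,q'$ be the points at infinity in the directions $(1,0)$, $(0,1)$, $(1,1)$. The triples
\begin{equation}\label{e:triples}
(o,q,q'),\qquad(q,a_i,b_i),\qquad(q',a_i,b_{i+1})
\end{equation}
are collinear. Let $Q$ be a general conic through $q$ and $q'$. Then $\ell_0\cup\ell_1\cup Q$ is a canonically embedded nodal curve of genus three.

Insert a rational bridge at the node $o$. Attach a rational tail to this bridge, and one at each of the points $a_i,b_i,q,q'$. If $g>3$, also attach a smooth curve of genus $g-3$ at a general point of $Q$. Let $V$ be a chart at the resulting curve. For each triple in \eqref{e:triples}, let $D$ consist of one section on each of its three tails, together with one section on the curve of genus $g-3$ if that is present.

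Consider an arc, over any field, along which the nodes of the tails have order $e$ and all other nodes persist. The curve of genus $g-3$ contributes a direct summand of $\EE$ on which restriction to $kD$ is a split injection. On the other summand, the restriction matrix is $u^e$ times a matrix whose reduction has the same rank as evaluation at the three attaching points. Hence $\ord J_D\ge3e$, with strict inequality exactly when the canonical images of these three points are collinear.

Choose such an arc in characteristic $p$ with $e=1$. Apply Lemma~\ref{L:arc} to all node parameters and all these $J_D$, and set $u=0$. We obtain a lifting of the curve to $\Lambda$ in which all nodes persist. The canonical image of its genus three part is again two lines and a conic. In characteristic zero the chosen points remain distinct, $q$ and $q'$ remain off the two lines, and the triples \eqref{e:triples} remain collinear.

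Take the line through $o,q,q'$ as the line at infinity. Projection from $q'$ onto $\ell_1$, followed by projection from $q$ back onto $\ell_0$, is a nontrivial translation of an affine line. It sends $a_i$ to $a_{i+1}$ for all $i\in\FF_p$. This is impossible in characteristic zero. Therefore $g=2$.

\subsection{Genus two at the prime two}
Suppose that $g=p=2$. Join two elliptic curves by a rational bridge $B$, and attach a rational tail to $B$. Let $D$ be a section on the tail. We compute $\ord J_D$ along an arc, over any algebraically closed field, on which all three node parameters have order $e$.

Contracting $B$ and the tail gives a separating node $zw=u^{2e}$. On $B$ there is a coordinate $\xi$ with $z=u^e\xi$ and $w=u^e/\xi$. A global differential has an expansion
\[
\big(a+zF_1(z)+wF_2(w)\big)\,dz/z .
\]
The constant $a$ is zero. Indeed, modulo any power of $u$, the differential is a meromorphic form on the first elliptic curve with a single pole, and $a$ is its residue.

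Choose a basis $\omega_1,\omega_2$ reducing to nonzero forms on the first and second elliptic curve respectively. On $B$, the forms $u^{-e}\omega_1$ and $u^{-e}\omega_2$ reduce to nonzero multiples of $d\xi$ and $d\xi/\xi^2$. Thus $\rho=\omega_2/\omega_1$ is regular near the attaching point $\xi_0$, and reduces to a nonzero multiple of $\xi^{-2}$. On the tail, where $\xi=\xi_0+u^es$, we have up to units
\[
\omega_1=u^{2e}\,ds,\qquad\omega_2-\rho(\xi_0)\,\omega_1=u^{3e}\big(\rho'(\xi_0)\,s+O(u)\big)\,ds .
\]
So $\ord J_D\ge5e$, with equality exactly when $\rho'(\xi_0)$ is a unit, that is, when the characteristic is not $2$.

Apply Lemma~\ref{L:arc} to such an arc in characteristic $2$. It produces an arc in characteristic zero for which the inequality is strict. This contradiction proves Theorem~\ref{T5}.\qed

\end{document}
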